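# Bochner-flat pseudo-Kähler metrics in polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bolsinov–Rosemann normal form theorem for Bochner-flat Kähler metrics of arbitrary signature. Such a metric is locally a Kähler quotient of a flat space, and the normal form is this quotient written in polar coordinates over the algebra $\mathbb R[z]/(\Theta)$. Jordan blocks and non-real eigenvalues need no separate treatment.

## 1. Introduction

### Known results

Bryant [Br] classified positive definite Bochner-flat Kähler metrics locally. Apostolov, Calderbank and Gauduchon [ACG] obtained explicit normal forms from their theory of hamiltonian 2-forms. Bolsinov and Rosemann [BR, Theorem 1.2] extended these normal forms to arbitrary signature.

Theirs is the only proof I know in that generality. It starts from the classification of c-projectively equivalent metrics in [BMR] and finds the weakly Bochner-flat ones among them. It then analyses the Bochner tensor using curvature formulas from [ACG] and the algebra of sectional operators.

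A second approach, due to Webster [We], describes Bochner-flat metrics as quotients of flat CR manifolds. Cahen and Schwachhöfer [CS] developed it in arbitrary signature. For the definite case see also [DG], [PS] and the recent paper [KSS], which gives an implicit equation for the Kähler potential. These papers do not give the indefinite normal forms of [BR].

### What is new

The contribution is a new proof of [BR, Theorem 1.2], in both directions and all signatures. It rests on two observations.

1. The symmetric space in the normal form is a projective space over the algebra $\mathbb C[z]/(\Theta)$. It and the Bochner-flat metric are Kähler quotients of the same vector space, so one short formula gives the curvature of both.
2. The substitution $w=rs$, with radius $r\in\mathbb R[z]/(\Theta)$, relates the two quotients. The residue theorem then gives the normal form.

In particular, we never compute the connection or curvature from the coordinate expression of the metric. The existence of the symmetric spaces, [BR, Theorem 1.1], is reproved along the way.

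Two ideas are borrowed. Proposition 4 is a version of the theorem of Webster and Cahen–Schwachhöfer, based on Bryant's structure equations; we prove it in full. The radius $r$ generalises Jacobi's elliptic coordinates; for real space forms and polynomials with multiple roots, see [BKM].

No result of the papers above is assumed. We use only textbook facts, chiefly the Bianchi identities and the equations of Gauss, O'Neill and Jacobi, which hold in every signature [ON].

### Conventions

Everything is smooth, and "Kähler" and "hermitian" allow any signature. Tangent spaces are complex vector spaces with $i=J$. We put
$$\omega=g(J\cdot,\cdot),\qquad \langle u,v\rangle=u^*v=g(u,v)+i\omega(u,v).$$
This form is complex linear in $v$. Traces are complex, and scalars also denote multiples of the identity.

Let $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. A Kähler curvature tensor is determined by the quartic $K(u)=g(R(u,iu)iu,u)$, whose trace-free part is the Bochner tensor. So a metric of complex dimension $n$ is Bochner-flat exactly when
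$$K(u)=8\langle u,u\rangle\langle u,Bu\rangle \tag{1}$$
for a field $B$ of hermitian endomorphisms. In that case, taking traces gives
$$\mathrm{Scal}=8(n+1)\operatorname{tr}B,\qquad 
\widetilde{\mathrm{Ric}}:=\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n+1)}=2\big((n+2)B-\operatorname{tr}B\big). \tag{2}$$

### The normal form

Fix $n\ge2$ and the following data:

- an integer $0\le\ell\le n$;
- a real polynomial $\Theta(z)=\sum c_jz^j=C_2z^{\ell+2}+C_1z^{\ell+1}+\cdots$ of degree at most $\ell+2$;
- a hermitian space $V$ of dimension $n-\ell$, and a hermitian endomorphism $A_0$ of $V$ with $\Theta(A_0)=0$.

Let $(S,g_c,\omega_c)$ be a Kähler manifold with a parallel hermitian endomorphism $A_c$, such that $(T_xS,A_c)\cong(V,A_0)$ at each point and
$$K_c(u)=-\sum_{j,k\ge0}c_{j+k+1}\,g_c(u,A_c^ju)\,g_c(u,A_c^ku). \tag{3}$$
This is the quartic of the tensor called $R_{\Theta,A_c}$ in [BR]. It is parallel, so $S$ is locally symmetric. For constant $\Theta$ we can take $S=V$; otherwise Lemma 2 constructs $S$.

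Take normal coordinates $u\in V$ at any point of $S$. By the Jacobi equation, the value at $u$ of a parallel tensor is the pull-back of its value at $0$ by
$$\sum_{j\ge0}\frac{R_u^{\,j}}{(2j+1)!},\qquad R_uv=R(u,v)u. \tag{4}$$
Thus the data determine $S$ locally.

Let $\mathcal P$ be the space of monic real polynomials of degree $\ell$, written
$$p(z)=\prod_{k=1}^\ell(z-\rho_k)=\sum_{j=0}^\ell(-1)^j\mu_jz^{\ell-j}.$$
Let $\mathcal P^\circ$ consist of those whose roots are simple and are not roots of $\Theta$. The roots, which are real or occur in conjugate pairs, serve as local coordinates on $\mathcal P^\circ$. None is an eigenvalue of $A_0$, because $\Theta(A_0)=0$.

Let $t_1,\dots,t_\ell$ be coordinates on $\mathbb R^\ell$. Locally on $S$, choose 1-forms $\alpha_j$ with $d\alpha_j=(-1)^j\omega_c(A_c^{\ell-j}\cdot,\cdot)$. Put
$$\Delta_k=p'(\rho_k),\qquad \theta_j=dt_j+\alpha_j,\qquad \vartheta_k=\sum_{j=1}^\ell\mu_{j-1}(\hat\rho_k)\,\theta_j,$$
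where $\mu_j(\hat\rho_k)$ is the $j$th elementary symmetric function of the roots other than $\rho_k$. The **normal form** on $\mathcal P^\circ\times\mathbb R^\ell\times S$ is
$$
\begin{aligned}
g&=\sum_{k=1}^\ell\Big(\frac{\Delta_k}{\Theta(\rho_k)}\,d\rho_k^2+\frac{\Theta(\rho_k)}{\Delta_k}\,\vartheta_k^2\Big)+g_c(p(A_c)\cdot,\cdot),\\
\omega&=\sum_{j=1}^\ell d\mu_j\wedge\theta_j+\omega_c(p(A_c)\cdot,\cdot).
\end{aligned}\tag{5}
$$
Since the roots are distinct, the $\vartheta_k$ are independent, so $g$ is nondegenerate.

Define an endomorphism $A$ as follows: $g(A\cdot,\cdot)$ is obtained from $g$ by multiplying the $k$th summand by $\rho_k$ and replacing $p(A_c)$ by $A_cp(A_c)$. Its eigenvalues are the $\rho_k$ and those of $A_0$.

Call a point $x$ of a Kähler manifold **generic** if the number of distinct eigenvalues of $\widetilde{\mathrm{Ric}}$ is constant near $x$, and each eigenvalue $\rho$ either is constant near $x$ or has $g(d\rho,d\rho)\neq0$ at $x$.

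**Theorem.** *Let $n\ge2$.*

**(a)** *The normal form (5) is a Bochner-flat Kähler structure. It satisfies (1) with*
$$8B=-(2C_2A+C_2\mu_1+C_1), \tag{6}$$
*where $\mu_1=0$ if $\ell=0$.*

**(b)** *It is locally symmetric if and only if $\ell=0$ or $C_2=0$. If $\ell=0$ and $A_0$ is a scalar $c$, it has constant holomorphic sectional curvature $-\Theta'(c)$. In all other cases:*

- *it has constant holomorphic sectional curvature if and only if $C_2=0$, and then $\mathrm{Scal}=-n(n+1)C_1$;*
- *it is flat if and only if $C_2=C_1=0$.*

**(c)** *A Bochner-flat Kähler manifold of complex dimension $n$ has the form (5) near a point if and only if that point is generic. The generic points form an open dense set of full measure.*

This is [BR, Theorem 1.2] with two boundary cases made precise: the scalar case in (b), and the meaning of "generic". Section 6 shows that both adjustments are necessary.

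## 2. Quotients of flat space

Let $T$ be a hermitian endomorphism of a hermitian space $W$, and let $m\ge1$. Let $N$ be a common level set of the functions $\langle w,T^jw\rangle$, $0\le j<m$. Assume that the real matrix
$$G_{jk}=\langle w,T^{j+k}w\rangle,\qquad 0\le j,k<m,$$
is invertible on $N$, with inverse $G^{jk}$.

Then $N$ is a nondegenerate submanifold whose normal space is $\operatorname{span}_{\mathbb R}\{T^jw\}$. Its tangent space splits orthogonally as
$$T_wN=\operatorname{span}_{\mathbb R}\{iT^jw\}\oplus H_w,\qquad H_w=\{u:\langle T^jw,u\rangle=0\text{ for }0\le j<m\}.$$
The first summand is tangent to the orbits of the group of unitary maps $e^{if(T)}$, with $f$ a real polynomial of degree less than $m$. We call the local orbit space the **quotient of $N$**. Its tangent spaces inherit the hermitian structure of $H_w$.

The projection from $N$ is a semi-Riemannian submersion. So the Levi-Civita connection of the quotient is obtained by differentiating horizontal lifts in $W$ and projecting orthogonally to $H$. This projection is complex linear, so the quotient is Kähler.

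**Lemma 1.** *The quotient has curvature*
$$K(u)=4\sum_{j,k}G^{jk}\langle u,T^ju\rangle\langle u,T^ku\rangle,\qquad u\in H_w.$$

*Proof.* The second fundamental form of $N$ is $\mathrm{II}(u,v)=-\sum G^{jk}g(v,T^ju)\,T^kw$. Hence $\mathrm{II}(u,u)=\mathrm{II}(iu,iu)=:\nu$ and $\mathrm{II}(u,iu)=0$. The Gauss equation gives $g(R^N(u,iu)iu,u)=g(\nu,\nu)$.

Extend $u$ to a horizontal field. O'Neill's formula adds three times the scalar square of the vertical part of $\partial_u(iu)=i\,\partial_uu$. That part is $i\nu$. So $K(u)=4g(\nu,\nu)$, which is the stated formula. ∎

## 3. The symmetric space

Let $\Theta$ have degree $m\geq1$. Put $\mathcal O=\mathbb R[z]/(\Theta)$ and $\mathcal O_{\mathbb C}=\mathbb C[z]/(\Theta)$, with conjugation acting on coefficients. A rational function with no pole at a root of $\Theta$ defines an element of $\mathcal O_{\mathbb C}$. Define a linear form on $\mathcal O_{\mathbb C}$, real on $\mathcal O$, by
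$$\lambda(f)=-4\sum_{\Theta(\zeta)=0}\operatorname{Res}_{z=\zeta}\frac{f\,dz}{\Theta}.$$
For a polynomial $f$, this is $-4$ times the coefficient of $z^{-1}$ in the expansion of $f/\Theta$ at infinity.

The polynomial part of $\Theta/z^{k+1}$ is $f_k=\sum_jc_{j+k+1}z^j$. At infinity, $f_k/\Theta$ equals $z^{-k-1}$ up to terms of degree at most $-m-1$. So $\lambda(z^jf_k)=-4\delta_{jk}$ for $0\le j,k<m$. In other words,
$$\big(\lambda(z^{j+k})\big)^{-1}=-\tfrac14\,(c_{j+k+1}). \tag{7}$$
In particular, the bilinear form $\lambda(f\tilde f)$ is nondegenerate.

Now let $(W,T)$ satisfy $\Theta(T)=0$. Then $W$ is an $\mathcal O_{\mathbb C}$-module on which $z$ acts as $T$. Define $h(v,w)\in\mathcal O_{\mathbb C}$ by
$$\lambda\big(f\,h(v,w)\big)=\langle v,fw\rangle\qquad\text{for all }f\in\mathcal O_{\mathbb C}.$$
Then $h$ is $\mathcal O_{\mathbb C}$-linear in $w$, and $h(w,v)=\overline{h(v,w)}$.

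Fix $w_0\in W$ such that $p_0=h(w_0,w_0)$ is invertible in $\mathcal O$. Put
$$h_0=h/p_0,\qquad \langle\cdot,\cdot\rangle_0=\lambda\circ h_0,\qquad \Sigma=\{s\in W:h_0(s,s)=1\}.$$

**Lemma 2.** *Near $w_0$, the quotient of $\Sigma\subset(W,\langle\cdot,\cdot\rangle_0)$ is the space $S$ for the data*
$$V=\big(\{v:h(w_0,v)=0\},\ \langle\cdot,\cdot\rangle_0\big),\qquad A_0=T|_V.$$
*Every triple $(V,A_0,p_0)$ with $\Theta(A_0)=0$ and $p_0\in\mathcal O$ invertible arises in this way.*

*Proof.* The sphere $\Sigma$ is the level set $\langle s,T^js\rangle_0=\lambda(z^j)$, $0\le j<m$. On it $G_{jk}=\lambda(z^{j+k})$, so Section 2 applies.

The space $H_s=\{v:h(s,v)=0\}$ is $T$-invariant, so $T$ commutes with the orthogonal projection onto it. Hence $T$ induces a parallel hermitian endomorphism $A_c$ of the quotient. Lemma 1 and (7) give (3).

For the last claim, take $W=\mathcal O_{\mathbb C}\oplus V$, $T=z\oplus A_0$, $w_0=(1,0)$ and
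$$\langle(f,v),(\tilde f,\tilde v)\rangle=\lambda(p_0\bar f\tilde f)+\langle v,p_0(A_0)\tilde v\rangle_V.\qquad ∎$$

As for the Hopf fibration, on $\Sigma$ we write
$$ds=i\eta\,s+\xi,$$
where $\eta=-ih_0(s,ds)$ is an $\mathcal O$-valued 1-form and $\xi$ takes values in $H_s$. Then
$$d\eta(u,v)=2\operatorname{Im}h_0(u,v)=2\operatorname{Im}h_0(\xi u,\xi v).$$
Therefore
$$\tfrac12\lambda(f\,d\eta)=\omega_c(f(A_c)\cdot,\cdot)\qquad(f\in\mathcal O). \tag{8}$$

## 4. Polar coordinates

Suppose now that $C_2\ne0$, $\dim W=n+2$ and $\Theta(T)=0$. Represent elements of $\mathcal O_{\mathbb C}$ by polynomials of degree at most $\ell+1$. Then $\lambda(f)=0$ means $\deg f\le\ell$, and in that case $\lambda(zf)$ is $-4/C_2$ times the coefficient of $z^\ell$. Hence
$$N:=\{w:\langle w,w\rangle=0,\ \langle w,Tw\rangle=-4/C_2\}=\{w:h(w,w)\in\mathcal P\}. \tag{9}$$

Write $p=h(w,w)$ for $w\in N$. At infinity,
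$$p/\Theta=C_2^{-1}(z^{-2}-\kappa z^{-3}+\cdots),\qquad \kappa=\mu_1+C_1/C_2.$$
So Section 2 applies to $N$, with the $2\times2$ matrices
$$G=-\frac4{C_2}\begin{pmatrix}0&1\\1&-\kappa\end{pmatrix},\qquad 4G^{-1}=-C_2\begin{pmatrix}\kappa&1\\1&0\end{pmatrix}.$$
Let $Q$ be the quotient of $N$. Define a hermitian endomorphism $A$ on $Q$ by $\langle u,Av\rangle=\langle u,Tv\rangle$ for $u,v\in H_w$. By Lemma 1, **$Q$ is Bochner-flat and satisfies (6)**.

**Proposition 3.** *Let $w_0\in N$ with $p_0=h(w_0,w_0)\in\mathcal P^\circ$. Near the image of $w_0$, the structure $(g,\omega,A)$ on $Q$ is the normal form for $\Theta$ and the pair $(V,A_0)$ of Lemma 2.*

*Proof.* **Coordinates.** The polynomial $p_0$ is coprime to $\Theta$, so it is invertible in $\mathcal O$. For $w\in N$ near $w_0$, let $r\in\mathcal O$ be the square root of $p/p_0$ close to $1$. Then
$$w=rs,\qquad s\in\Sigma,$$
and $w\mapsto(p,s)$ identifies $N$ locally with $\mathcal P^\circ\times\Sigma$.

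Choose a local section $\sigma$ of $\Sigma\to S$ through $w_0$. Write $s=e^{i\varphi}\sigma(x)$ with $\varphi\in\mathcal O$ and $x\in S$, so that $\eta=d\varphi+\sigma^*\eta$. Passing to $Q$ means taking $\varphi$ modulo $\operatorname{span}\{1,z\}$. The $\ell$ linear forms
$$t_j=\tfrac12(-1)^j\lambda(z^{\ell-j}\varphi),\qquad 1\le j\le \ell,$$
are independent and vanish on this plane. So $(p,t,x)$ are coordinates on $Q$. By (8), the forms
$$\theta_j=\tfrac12(-1)^j\lambda(z^{\ell-j}\eta)$$
equal $dt_j+\alpha_j$, where $\alpha_j$ is a 1-form on $S$ with $d\alpha_j=(-1)^j\omega_c(A_c^{\ell-j}\cdot,\cdot)$.

Put $\psi=p\eta$. Differentiating $w=rs$ gives
$$dw=\frac{\frac12dp+i\psi}{p}\,w+r\xi,\qquad h(w,dw)=\tfrac12dp+i\psi. \tag{10}$$

**The Kähler form.** The pull-back of $\omega$ to $N$ is the restriction of the Kähler form $\frac12d\operatorname{Im}\langle w,dw\rangle$ of $W$. By (10) and (8), it equals
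$$\tfrac12\,d\lambda(p\eta)=\sum_jd\mu_j\wedge\theta_j+\omega_c(p(A_c)\cdot,\cdot).$$

**The metric and $A$.** Evaluate all 1-forms on a vector $u\in H_w$. Horizontality says that $\lambda(h(w,u))=\lambda(z\,h(w,u))=0$. By (10), $dp$ and $\psi$ are therefore polynomials of degree less than $\ell$. For $f=1$ or $f=z$, (10) also gives
$$\langle u,fu\rangle=\lambda\Big(f\,\frac{\frac14dp^2+\psi^2}{p}\Big)+g_c\big(f(A_c)p(A_c)\xi,\xi\big). \tag{11}$$

If $\Phi$ is a polynomial of degree at most $2\ell$, then $\Phi\,dz/(p\Theta)$ has no residue at infinity. The residue theorem gives
$$\lambda(\Phi/p)=4\sum_k\frac{\Phi(\rho_k)}{\Delta_k\Theta(\rho_k)}. \tag{12}$$
Let $q_k=p/(z-\rho_k)=\sum_j(-1)^{j-1}\mu_{j-1}(\hat\rho_k)z^{\ell-j}$. Then
$$\vartheta_k=-\tfrac12\lambda(q_k\eta)=-\tfrac12\lambda(q_k\psi/p)=-\frac{2\psi(\rho_k)}{\Theta(\rho_k)}.$$
Differentiating $p(\rho_k)=0$ gives $(dp)(\rho_k)=-\Delta_k\,d\rho_k$. So by (12), the first term on the right of (11) is
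$$\sum_kf(\rho_k)\Big(\frac{\Delta_k}{\Theta(\rho_k)}\,d\rho_k^2+\frac{\Theta(\rho_k)}{\Delta_k}\,\vartheta_k^2\Big).$$
Taking $f=1$ and $f=z$ gives the required expressions for $g$ and $A$. ∎

### Proof of (a)

Fix the data and a point $(p_0,t,x)$. Different choices of the $\alpha_j$ differ locally by exact forms, which a shift of the $t_j$ absorbs. The value of $t$ can be shifted in the same way.

If $C_2\ne0$, Lemma 2 supplies $(W,T,w_0)$ realising $(V,A_0,p_0)$. Proposition 3 then identifies the normal form near our point with $Q$, which is Kähler and satisfies (6).

Suppose $C_2=0$. If $\Theta=0$, then $\ell=0$, since otherwise $\mathcal P^\circ$ is empty, and the normal form is the flat space $S$. If $\Theta\neq0$, put
$$\Theta_\varepsilon=(1+\varepsilon z^{\ell+2-\deg\Theta})\,\Theta.$$
For small $\varepsilon\ne0$, this polynomial has degree $\ell+2$, annihilates $A_0$ and is coprime to $p_0$.

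Describe the corresponding spaces $S$ in normal coordinates centred at $x$, and choose the $\alpha_j$ by the radial homotopy formula. By (4), the 2-jets of $g,\omega,A$ at our point are continuous in $\varepsilon$, and $g$ is nondegenerate also at $\varepsilon=0$. Assertion (a) at this point consists of identities among these jets: $J^2=-1$, $\nabla J=0$, $AJ=JA$, and (1) with (6). They hold for small $\varepsilon\neq0$, hence for $\varepsilon=0$. ∎

### Proof of (b)

If $C_2=0$, then $8B=-C_1$. The holomorphic sectional curvature is the constant $-C_1$, so the metric is locally symmetric and $\mathrm{Scal}=-n(n+1)C_1$.

If $C_2\neq0$ and $\ell\geq1$, then $8\operatorname{tr}B=-(n+2)C_2\mu_1+\text{const}$. The scalar curvature is not constant, so the metric has none of the three properties.

If $C_2\ne0$ and $\ell=0$, the metric is the locally symmetric space $S$, and $8B=-(2C_2A_c+C_1)$. This is scalar exactly when $A_0$ is a scalar $c$, and then it equals $-\Theta'(c)$. ∎

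## 5. The converse

**Proposition 4.** *A Bochner-flat Kähler manifold $M$ of complex dimension $n\ge2$ is locally isomorphic to the quotient of*
$$N=\{w:\langle w,w\rangle=0,\ \langle w,Tw\rangle=1\}$$
*for some $(W,T)$ with $\dim W=n+2$. Moreover, $T$ can be chosen so that $\widetilde{\mathrm{Ric}}=2(n+2)A$.*

*Proof.* For tangent vectors $u,v$, put $X=uv^*-vu^*$. Then
$$R(u,v)=BX+XB+(\operatorname{tr}X)B+\operatorname{tr}(BX), \tag{13}$$
because the right side is a Kähler curvature tensor with quartic (1). Put $a=-\operatorname{tr}B/(n+2)$.

**Step 1.** *There is a vector field $\Lambda$ with*
$$da=g(\Lambda,\cdot),\qquad \nabla_u(B+a)=-u\Lambda^*-\Lambda u^*. \tag{14}$$

Write $\nabla_yB=\beta_y+\beta_y^*$ with $\beta_y$ complex linear in $y$. In the Bianchi identity
$$(\nabla_yR)(u,v)+(\nabla_uR)(v,y)+(\nabla_vR)(y,u)=0,$$
take the part that is complex linear in both $y$ and $u$; the third term contributes nothing. Apply the result to $u$ and pair with $v$. By (13), we obtain
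$$(v^*u)\;v^*(2\beta_yu-\beta_uy)=(v^*y)(v^*\beta_uu).$$
Both sides are products of linear forms in $v^*$. Taking $y$ independent of $u\neq0$, unique factorisation gives $\beta_uu=\chi(u)u$ for a scalar $\chi(u)$. Cancelling $v^*u$ then gives
$$2\beta_yu-\beta_uy=\chi(u)y\qquad\text{for all }y.$$
So $\chi$ is complex linear, say $\chi=-\frac32\Lambda^*$. Exchanging $u$ and $y$ and solving gives $3\beta_yu=2\chi(u)y+\chi(y)u$. Hence
$$\nabla_yB=-y\Lambda^*-\Lambda y^*-g(\Lambda,y).$$
This equation and its trace give (14).

**Step 2.** *There is a real function $b$ with*
$$\nabla_u\Lambda=(B^2-b)u. \tag{15}$$

Write $\nabla_u\Lambda=B^2u+Lu$, with $L$ real linear. By (13), $[R(u,v),B+a]=[X,B^2]$. Differentiate (14) and use the Ricci identity for $B+a$. The terms containing $B^2$ cancel, leaving
$$v(Lu)^*+(Lu)v^*=u(Lv)^*+(Lv)u^*. \tag{16}$$
If $x^*u=0$, applying $x^*(\cdot)x$ gives $\operatorname{Re}\big(\langle x,v\rangle\langle Lu,x\rangle\big)=0$ for all $v$, so $\langle Lu,x\rangle=0$. Hence $Lu=-b(u)u$ for some $b(u)\in\mathbb C$.

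For complex independent $u,v$, (16) now says $b(v)=\overline{b(u)}$. Applying this to the three pairs among $u,v,u+v$ shows that $b(u)$ is real and independent of $u$.

**Step 3.** *A flat connection.*

Let $E=\mathbb Ce_0\oplus TM\oplus\mathbb Ce_1$. Extend the hermitian metric so that $e_0,e_1$ are null and orthogonal to $TM$, with $\langle e_0,e_1\rangle=1$. Extend $\nabla$ by $\nabla e_0=\nabla e_1=0$. Define a hermitian endomorphism $T$ and a metric connection $D=\nabla+\Gamma$ by
$$T=a+\begin{pmatrix}0&\Lambda^*&b\\0&B&\Lambda\\1&0&0\end{pmatrix},\qquad
\Gamma_u=\begin{pmatrix}0&-u^*B&i\omega(\Lambda,u)\\u&0&Bu\\0&-u^*&0\end{pmatrix}.$$
Matrix multiplication gives
$$[\Gamma_u,T]=\begin{pmatrix}-g(\Lambda,u)&-u^*(B^2-b)&-2g(B\Lambda,u)\\0&u\Lambda^*+\Lambda u^*&-(B^2-b)u\\0&0&-g(\Lambda,u)\end{pmatrix}.$$
By (14) and (15), only the upper right entry of $DT$ can be nonzero. That is, $DT=\tau\,e_0e_0^*$ for a real 1-form $\tau$.

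We claim that the curvature of $D$ is
$$F(u,v)=\operatorname{tr}(BX)+(\operatorname{tr}X)(T-a). \tag{17}$$
There are three things to check.

- The two sides agree on $e_0$, since $D_ve_0=v$ gives $F(u,v)e_0=\Gamma_uv-\Gamma_vu=\operatorname{tr}(BX)e_0+(\operatorname{tr}X)e_1$.
- They agree on $Te_0=ae_0+e_1$. Indeed, $DT$ kills $e_0$ and $TM$, so $F(u,v)Te_0=TF(u,v)e_0$.
- Their middle blocks agree by (13), since that of $F(u,v)$ is $R(u,v)-BX-XB$.

The difference of the two sides is skew-hermitian and kills $e_0$ and $e_1$, so it takes values in $TM$. Its middle block is zero, so it vanishes. This proves (17).

Since $\operatorname{tr}X=-2i\omega(u,v)$, we have $F=i(\Omega-2\omega T)$ for a real 2-form $\Omega$. The Bianchi identity for $D$ reads
$$d\Omega-2(\omega\wedge\tau)\,e_0e_0^*=0.$$
The identity and $e_0e_0^*$ are linearly independent, so $d\Omega=0$ and $\omega\wedge\tau=0$. As $n\ge2$, it follows that $\tau=0$. Thus $DT=0$.

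Locally, choose real 1-forms with $d\gamma_0=\Omega$ and $d\gamma_1=-2\omega$. The metric connection
$$D'=D-i(\gamma_0+\gamma_1T)$$
is flat and satisfies $D'T=0$. It identifies $E$ locally with $M\times W$, with $T$ constant.

The section $e_0$ becomes a map $w:M\to N$. We have $H_w=\{e_0,e_1\}^\perp=TM$ and
$$dw(u)=D'_ue_0=u-i\big(\gamma_0(u)+\gamma_1(u)T\big)w.$$
The horizontal part of $dw(u)$ is $u$. So $w$ induces a holomorphic local isometry from $M$ to the quotient of $N$. Finally, $A$ is the middle block $B+a$ of $T$, and (2) gives $\widetilde{\mathrm{Ric}}=2(n+2)A$. ∎

### Proof of (c)

The statement is local, so we may take $M$ as in Proposition 4. Let $\Theta$ be $-4$ times the minimal polynomial of $T$. It is real because $T$ is hermitian. Its degree is $\ell+2$ with $0\le\ell\le n$, because $T$ is not scalar. Then $N$ is the set (9), and the function $p=h(w,w)$ descends to $M$.

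By Proposition 3, the normal form holds near every point of the open set
$$M^\circ=\{p\in\mathcal P^\circ\}.$$

**$M^\circ$ has full measure.** For $f\in\mathcal O$, the function $\lambda(f\,h(w,w))=\langle w,fw\rangle$ on $W$ has gradient $2fw$. So the map $W\to\mathcal O$, $w\mapsto h(w,w)$, is a submersion at $w$ unless $fw=0$ for some $f\ne0$. Such a $w$ is killed by a proper divisor of the minimal polynomial. It therefore lies in one of finitely many proper complex subspaces of $W$.

In each of these subspaces, the equation $\langle w,Tw\rangle=1$ defines a manifold of real dimension at most $2n+1$, whereas $\dim_{\mathbb R}N=2n+2$. By (9), $p:N\to\mathcal P$ is thus a submersion off a closed null set. Since $\mathcal P\setminus\mathcal P^\circ$ is null, so is its preimage in $N$. Hence $M^\circ$ has full measure and is dense.

**Every point of a normal form is generic.** By (2) and (6), a normal form has $\widetilde{\mathrm{Ric}}=-\frac12(n+2)C_2A+\text{const}$. The nonconstant eigenvalues of $A$ are the $\rho_k$. They are distinct from each other and from the constant eigenvalues, and by (5) they satisfy
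$$\Delta_k\,g(d\rho_k,d\rho_k)=\Theta(\rho_k). \tag{18}$$
The right side is nonzero, as required.

**Every generic point $x$ lies in $M^\circ$.** Let $\rho_k$ be the distinct nonconstant eigenvalues of $A$ near $x$. At nearby points of $M^\circ$ we have $p=\prod(z-\rho_k)$ and (18). Since $M^\circ$ is dense, both identities hold at $x$. So at $x$ the roots of $p$ are simple, and $\Theta(\rho_k)\neq0$ by genericity. Thus $x\in M^\circ$. ∎

## 6. The two boundary cases

These remarks compare our statement with the arXiv version of [BR]. They are not used in the proof.

**The scalar case.** The criteria in (b) are stated in [BR] without excepting the case where $\ell=0$ and $A_0$ is scalar. The exception is needed: $\ell=0$, $A_0=0$, $\Theta=z^2$ gives a flat metric with $C_2=1$.

**Generic points.** Remark 2.1 of [BR] asks for $d\rho\ne0$ where we ask for $g(d\rho,d\rho)\neq0$.

For real $\rho$ the conditions agree. Near such a point the eigenvalue is simple, by density of $M^\circ$, so its complex eigenline is non-null. By (14), its gradient lies in that line.

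For non-real $\rho$ the weaker condition does not suffice. Take
$$n=\ell=2,\qquad \Theta=-4(z^2+1)(z^2+4),\qquad W=\mathcal O_{\mathbb C},\qquad h(f,\tilde f)=\bar f\tilde f.$$
At $w=z-i$ we have $p=z^2+1$. No nonzero real $f\in\mathcal O$ kills $w$, so $p$ is a submersion there. By continuity from $M^\circ$, the characteristic polynomial of $A$ is $p$ and (18) holds. The eigenvalues $\rho=\pm i$ at this point are therefore simple, with $d\rho\ne0$ but $g(d\rho,d\rho)=0$. By (c), no normal form exists near this point.

Part (c) gives the exact set of points at which a normal form exists, so it cannot be strengthened by enlarging the generic set.
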